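\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\title{\Large\bf The $K_1(1270)$--$K_1(1400)$ mixing angle\\ without a mass formula or a decay model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact relations between the $K_1(^3P_1)$--$K_1(^1P_1)$ mixing angle and the $S$- and $D$-wave
amplitudes for pion emission are derived in the two-state mixing scheme. The main relation needs no
mass formula, no decay model and no $K_1$ width. SU(3) breaking affects it only in a product with
the violation of the spectator approximation. With present data, including the LHCb and BESIII
amplitude analyses, it has the single solution $\theta_K=+(51\pm4\pm3)^\circ$, where the second
error is a theoretical estimate. The widely used value $34^\circ$ lies more than three times the
total uncertainty below this result.
\end{abstract}

\section{Introduction}

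The $K_1(1270)$ and $K_1(1400)$ are superpositions of $K_A\equiv K_1(^3P_1)$ and
$K_B\equiv K_1(^1P_1)$, the strange partners of the $a_1(1260)$ and $b_1(1235)$. The mixing is an
SU(3)-breaking effect, but it is large because the two nonets are almost degenerate. Its angle
$\theta_K$ enters the predictions for $\tau$, $D$ and $B$ decays to these mesons.

The published values disagree. From SU(3) fits to the $K^*\pi$ and $\rho K$ couplings, Carnegie et
al.\ obtain $(41\pm4)^\circ$ \cite{carnegie}, and ACCMOR obtains $(64\pm8)^\circ$ and
$(54\pm4)^\circ$ in two samples \cite{daum}. Suzuki finds $33^\circ$ or $57^\circ$ \cite{suzuki}.
Li and Li derive $\pm(59.29\pm2.87)^\circ$ from quark-model mass relations and choose the positive
sign using the $^3P_0$ model and $\tau$ decay \cite{lili}. Decay-model fits give
$44^\circ$--$51^\circ$ according to Blundell et al.\ \cite{blundell} and about $60^\circ$
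according to Tayduganov et al.\ \cite{tayduganov}. Hatanaka and Yang extract a magnitude
$(34\pm13)^\circ$ from $B$ and $\tau$ decays \cite{hatanaka}. Cheng argues for $34^\circ$ from the
Gell-Mann--Okubo formula and nearly ideal isoscalar mixing \cite{cheng}. A recent QCD sum-rule
calculation by Shi et al.\ gives $(22\pm7)^\circ$ or $(68\pm7)^\circ$ \cite{shi}.

The determinations from masses and strong decays have theoretical errors that are hard to control.
Imposing SU(3) on the sizes of couplings is wrong at first order in $m_s-m_u$. Decay models treat
one valence quark as a spectator, and are wrong at first order in the violation of that picture.
Mass formulae amplify their errors: 10 MeV in $M_{K_B}$ moves $\theta_K$ by more than $4^\circ$.
For comparison, the relations of Ref.~\cite{lili} put the $s\bar s$ $^1P_1$ state at 1.50 GeV,
whereas the $h_1(1415)$ lies near 1.41 GeV.

Here we derive a formula for $\theta_K$ in which both first-order errors are absent and the
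remaining error is not amplified. It fixes the magnitude and the sign together. We use several
known ideas: the SU(3) relations among $a_1$, $b_1$ and $K_1$ couplings \cite{carnegie,roca}, the
spectator selection rule \cite{rosner,iw}, the sensitivity of the $D/S$ ratios to $\theta_K$ in
decay models \cite{blundell,barnes,tayduganov}, and Grinstein's use of two approximate symmetries
to protect a single quantity \cite{grinstein}. To our knowledge, the relations (\ref{cross}),
(\ref{main}) and (\ref{bound}) below and their error analysis are new.

\section{Partial-wave relations for axial-vector mesons}

\subsection{Relations among the $K^*\pi$ amplitudes}

We adopt the convention of Refs.~\cite{suzuki,lili},
\begin{equation}
\begin{aligned}
K_1(1270)&=K_A\sin\theta_K+K_B\cos\theta_K,\\
K_1(1400)&=K_A\cos\theta_K-K_B\sin\theta_K,
\end{aligned}
\label{mix}
\end{equation}
with $\theta_K$ defined modulo $180^\circ$, and label these two states 1 and 2. For $X=A,B,1,2$,
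write the partial-wave amplitudes of $X\to K^*\pi$ at a common decay momentum $p$ as
\begin{equation}
{\cal M}_S=S_X,\qquad {\cal M}_D=p^2D_X,\qquad r_X=D_X/S_X .
\end{equation}
The relative sign is defined by the $K^*$ helicity amplitudes,
\begin{equation}
H_0\propto{\cal M}_S-\sqrt2\,{\cal M}_D,\qquad H_1\propto{\cal M}_S+{\cal M}_D/\sqrt2 .
\label{hel}
\end{equation}

We assume that in each partial wave the $K_A$ and $K_B$ amplitudes share a common phase. This
follows from time reversal if the nonresonant $K^*\pi$ scattering is elastic. We remove these two
phases, and take $\theta_K$ real until Sec.~2.3. The most general amplitudes are then
\begin{equation}
(S_A,S_B)=N_S(\cos\phi_S,-\sin\phi_S),\qquad (D_A,D_B)=-N_D(\sin\phi_D,\cos\phi_D),
\label{param}
\end{equation}
with $N_S,N_D>0$. We choose the signs of $K_A$ and $K_B$ so that $0<\phi_S<90^\circ$. This choice
defines the sign of $\theta_K$, and it agrees with Ref.~\cite{lili}. Inserting (\ref{param}) in
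(\ref{mix}) gives
\begin{equation}
\begin{aligned}
S_1&=N_S\sin(\theta_K-\phi_S),&\qquad D_1&=-N_D\cos(\theta_K-\phi_D),\\
S_2&=N_S\cos(\theta_K-\phi_S),& D_2&=N_D\sin(\theta_K-\phi_D).
\end{aligned}
\label{amps}
\end{equation}

From $D_1=r_AS_A\sin\theta_K+r_BS_B\cos\theta_K$ and the corresponding expression for $D_2$,
\begin{align*}
(r_1-r_B)S_1&=(r_A-r_B)S_A\sin\theta_K,& (r_1-r_A)S_1&=-(r_A-r_B)S_B\cos\theta_K,\\
(r_2-r_A)S_2&=(r_A-r_B)S_B\sin\theta_K,& (r_2-r_B)S_2&=(r_A-r_B)S_A\cos\theta_K .
\end{align*}
Divide the two equations in each line and multiply the quotients. All couplings cancel, leaving the
sum rule
\begin{equation}
\tan^2\theta_K=-\frac{(r_1-r_B)(r_2-r_A)}{(r_1-r_A)(r_2-r_B)} .
\label{cross}
\end{equation}
This cross ratio distinguishes $\theta_K$ from $90^\circ-\theta_K$. To use it, however, one must
take $r_A$ and $r_B$ from the $a_1$ and $b_1$, and their common scale $N_D/N_S$ depends on the
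spectator mass at first order. We therefore form two ratios in which the scale, and also the two
rescattering phases, cancel:
\begin{equation}
u\equiv-\frac{r_A}{r_B}=\tan\phi_S\tan\phi_D,\qquad
v\equiv-\frac{r_2}{r_1}=\tan(\theta_K-\phi_S)\tan(\theta_K-\phi_D).
\label{uv}
\end{equation}

The data of Sec.~3 have $r_A<0<r_B$ and $r_1<0$. The first condition means $0<\phi_D<90^\circ$. To
use the second, choose $\theta_K$ between $\phi_S$ and $\phi_S+180^\circ$, so that $S_1>0$. Then
$r_1<0$ requires $\cos(\theta_K-\phi_D)>0$, and so
\begin{equation}
\phi_S<\theta_K<\phi_D+90^\circ .
\label{range}
\end{equation}
If $\phi_S\ge\phi_D$, as found below, both $\theta_K-\phi_S$ and $\theta_K-\phi_D$ are acute.
Hence $v>0$, and the sign of $r_2$ need not be measured. For either ordering, $v>0$ implies that
both angles are acute, because two negative tangents would require
$\phi_S+90^\circ<\theta_K<\phi_D$.

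Now set $c=\cos(\phi_S-\phi_D)$ and apply to (\ref{uv}) the identity
$(1-\tan x\tan y)/(1+\tan x\tan y)=\cos(x+y)/\cos(x-y)$. The result is
\begin{equation}
\cos(\phi_S+\phi_D)=c\,\frac{1-u}{1+u},\qquad
\cos(2\theta_K-\phi_S-\phi_D)=c\,\frac{1-v}{1+v}.
\label{cosines}
\end{equation}
Both arguments lie between $0$ and $180^\circ$, so the solution is unique:
\begin{equation}
\boxed{\ \theta_K=\frac{\phi_S+\phi_D}{2}
+\frac12\arccos\left[\cos(\phi_S-\phi_D)\,\frac{1-v}{1+v}\right].\ }
\label{main}
\end{equation}

A lower bound follows from $u$ and $v$ alone. For $0<u<1$ we have
$(1-u)/(1+u)=\cos(2\arctan\sqrt u)>0$, and likewise for $0<v<1$. Since $c\le1$,
Eq.~(\ref{cosines}) gives $\phi_S+\phi_D\ge2\arctan\sqrt u$ and
$2\theta_K-\phi_S-\phi_D\ge2\arctan\sqrt v$. Adding these,
\begin{equation}
\theta_K\ \ge\ \arctan\sqrt u+\arctan\sqrt v ,
\label{bound}
\end{equation}
with equality exactly when $\phi_S=\phi_D$.

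\subsection{The angles $\phi_S$, $\phi_D$ and symmetry breaking}

The angles $\phi_S$ and $\phi_D$ are known in two different limits.

The first is SU(3) symmetry, with the OZI rule for the $\omega$. Let ${\cal A}$ be the amplitude,
in a given wave, for $\pi^+$ emission from the $u$ quark. In a $u\bar s$ meson this is the only
contribution. In a $u\bar d$ meson either line can emit the pion. By $G$ parity the recoiling state
is then $u\bar u-d\bar d=\sqrt2\rho^0$ for the $a_1^+$, and $u\bar u+d\bar d=\sqrt2\omega$ for the
$b_1^+$. Including the equal rate for $\rho^+\pi^0$, the squared amplitudes are $4|{\cal A}_A|^2$
for $a_1\to\rho\pi$ and $2|{\cal A}_B|^2$ for $b_1\to\omega\pi$. The two decays have nearly
identical kinematics. In this limit, therefore, $\phi_L=\bar\phi_L$ for $L=S,D$, where
\begin{equation}
\tan^2\bar\phi_S=\frac{2\,\Gamma_S(b_1\to\omega\pi)/p_{b_1}}{\Gamma_S(a_1\to\rho\pi)/p_{a_1}},
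\qquad
\tan\bar\phi_S\tan\bar\phi_D=-\frac{r_{a_1}}{r_{b_1}},
\label{bar}
\end{equation}
and $\Gamma_S$ denotes an $S$-wave partial width.

The second is the spectator limit, with arbitrary $m_s$. Here the binding force is independent of
spin and flavor, and one quark emits the pion without affecting the spin of the other. The angular
momentum ${\bf j}={\bf L}+{\bf s}_q$, added to the orbital angular momentum of the pion, is then
conserved. The vector meson has $j=1/2$. Thus the $j=1/2$ axial state decays only in the $S$ wave,
and the $j=3/2$ state only in the $D$ wave \cite{rosner,iw}. The two vectors in (\ref{param}) are
consequently orthogonal, which gives $\phi_S=\phi_D$.

To find their common value, note that ${\bf L}\cdot{\bf s}_q$ equals $-1$ for $j=1/2$ and $1/2$ for
$j=3/2$, and has zero mean in a spin singlet. The singlet thus contains $j=1/2$ with probability
$1/3$. The same argument applies to the nonstrange mesons, so
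\begin{equation}
\phi_S=\phi_D=\bar\phi_S=\bar\phi_D=\phi_0\equiv\arcsin(1/\sqrt3)=35.26^\circ
\label{spect}
\end{equation}
for any quark masses and radial wave functions. The $^3P_0$ amplitudes of
Refs.~\cite{lili,tayduganov} are this special case of (\ref{amps}).

Let $\epsilon$ measure SU(3) breaking, and let $\xi$ multiply every interaction omitted in the
spectator limit. We have shown that $\Delta_L=\phi_L-\bar\phi_L$ vanishes at $\epsilon=0$ for all
$\xi$, and at $\xi=0$ for all $\epsilon$. The couplings (\ref{param}) belong to the unmixed states
and do not contain the small $K_1$ mass splitting as a denominator. We assume that they are smooth
in $\epsilon$ and $\xi$. Then
\begin{equation}
\Delta_L=\int_0^\epsilon d\epsilon'\int_0^\xi d\xi'\,
\frac{\partial^2\Delta_L}{\partial\epsilon'\,\partial\xi'}=O(\epsilon\xi).
\label{protect}
\end{equation}

To see how this error propagates, differentiate the second relation in (\ref{uv}). With
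$s_L=\sin2(\theta_K-\phi_L)>0$,
\begin{equation}
d\theta_K=\frac{s_D\,d\phi_S+s_S\,d\phi_D+\tfrac12s_Ss_D\,d\ln v}{s_S+s_D}.
\label{diff}
\end{equation}
The coefficients of $d\phi_S$ and $d\phi_D$ are positive and add up to one. Integrate along the
straight line from $\bar\phi_L$ to $\phi_L$ at fixed $v$. The error made by using (\ref{bar}) in
(\ref{main}) then obeys
\begin{equation}
|\delta\theta_K|\le\max(|\Delta_S|,|\Delta_D|)=O(\epsilon\xi).
\label{stable}
\end{equation}
No term of order $\epsilon^n$ alone or $\xi^n$ alone occurs.

\subsection{Finite widths}

For overlapping resonances with a constant complex symmetric mass matrix, (\ref{mix}) holds with a
complex $\theta_K$. The triplet probability of the $K_1(1270)$ exceeds its singlet probability by
$-\cos(2\,{\rm Re}\,\theta_K)/\cosh(2\,{\rm Im}\,\theta_K)$. Equations (\ref{cross}) and
(\ref{cosines}) are algebraic and remain valid, now with $v=|v|e^{i\chi}$.

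Put $2\theta_K-\phi_S-\phi_D=X+iY$, with $X>0$ on the branch (\ref{main}). The identity
$|1\pm\cos(X+iY)|=\cosh Y\pm\cos X$, together with (\ref{cosines}), gives
\begin{equation}
\cos X=\frac{2c\,(1-|v|^2)}{|1+v|\,\bigl(\,|1+c+(1-c)v|+|1-c+(1+c)v|\,\bigr)} .
\label{complex}
\end{equation}
No modulus in the denominator increases as $|\chi|$ grows from $0$ to $180^\circ$. For $|v|<1$,
${\rm Re}\,\theta_K$ therefore decreases monotonically with $|\chi|$, and the change starts at
order $\chi^2$. A limit on $|\chi|$ thus gives a two-sided limit on ${\rm Re}\,\theta_K$.

\section{The value and sign of $\theta_K$ from experiment}

\subsection{Pion emission by the $a_1$, $b_1$, $K_1(1270)$ and $K_1(1400)$}

The amplitude ratios are collected in Table 1. The $a_1$ and $b_1$ entries are the averages of
Ref.~\cite{pdg}, and the error on $r_{a_1}$ includes $\pm40$ MeV in the $a_1$ mass. ACCMOR gives
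$|{\cal M}_D/{\cal M}_S|^2=0.04\pm0.01$ for the $K_1(1400)$. For the $K_1(1270)$ it gives
$0.54\pm0.15$ at low momentum transfer $t$ and $2.67\pm0.95$ at high $t$ \cite{daum,kou}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcccc}\hline
Decay & $M$ (MeV) & $p^2$ (GeV$^2$) & ${\cal M}_D/{\cal M}_S$ & $r$ (GeV$^{-2}$)\\\hline
$a_1\to\rho\pi$ & 1230 & 0.124 & $-0.062\pm0.020$ & $-0.50\pm0.18$\\
$b_1\to\omega\pi$ & 1229.5 & 0.120 & $+0.277\pm0.027$ & $+2.31\pm0.23$\\
$K_1(1400)\to K^*\pi$ & 1403 & 0.160 & $0.200\pm0.025$ & $1.25\pm0.16$\\
$K_1(1270)\to K^*\pi$: &&&&\\
\quad LHCb & 1290 & 0.098 & $0.39\pm0.04$ & $4.0\pm0.4$\\
\quad ACCMOR, low $t$ & 1270 & 0.088 & $0.73\pm0.10$ & $8.3\pm1.2$\\
\quad BESIII & 1271 & 0.089 & $0.91\pm0.19$ & $10.2\pm2.1$\\
\quad ACCMOR, high $t$ & 1270 & 0.088 & $1.63\pm0.29$ & $18.5\pm3.3$\\\hline
\end{tabular}
\caption{\small Input ratios. Moduli are listed for the strange mesons.}
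\end{center}
\end{table}

LHCb \cite{lhcb} and BESIII \cite{bes,zeng} report covariant couplings of the $K_1(1270)$. Their
ratios, in GeV$^{-2}$, are
\[
\frac{g_D}{g_S}=\frac{0.769}{0.388}\,e^{i153^\circ}\ \ \text{(LHCb)},\qquad
\frac{g_D}{g_S}=\frac{1.01}{0.19}\,e^{-i144^\circ}\ \ \text{(BESIII)}.
\]
We read both in the tensor convention of Ref.~\cite{zou}, in which the amplitude is
$g_S\,\varepsilon_\mu\varepsilon'^{*\mu}+g_D\,\varepsilon^\mu\varepsilon'^{*\nu}\tilde t_{\mu\nu}$.
The metric is $(+,-,-,-)$, and $\tilde t_{ij}=4(p_ip_j-p^2\delta_{ij}/3)$ in the $K_1$ rest frame.
Let $z=-4p^2g_D/(3g_S)$ and $\gamma=E_{K^*}/M_{K^*}$. Then $H_0\propto\gamma(1+2z)$ and
$H_1\propto1-z$, and (\ref{hel}) gives
\begin{equation}
\frac{{\cal M}_D}{{\cal M}_S}=-\sqrt2\,\frac{\gamma-1+(2\gamma+1)z}{\gamma+2+2(\gamma-1)z}
=\begin{cases}-0.39\,e^{-i25^\circ}&\text{(LHCb)},\\ -0.91\,e^{+i34^\circ}&\text{(BESIII)}.\end{cases}
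\label{conv}
\end{equation}
The phase errors are below $10^\circ$, so both analyses select $r_1<0$. This is also the sign in
the $^3P_0$ solution that Ref.~\cite{tayduganov} finds to agree with the ACCMOR phases.

The four values of $|r_1|$ are not compatible within their quoted errors. We therefore take the
unweighted mean of $\ln|r_1|$ and obtain its standard error, 0.32, from the scatter. This gives
$|r_1|=8.9$ GeV$^{-2}$ and
\begin{equation}
u=0.217,\quad \delta\ln u=0.38;\qquad v=0.140,\quad\delta\ln v=0.34 .
\end{equation}

Two results follow without any width. The sum rule (\ref{cross}), which is subject to first-order
SU(3) breaking, gives $\theta_K=(56\pm5)^\circ$. The bound (\ref{bound}), which is not, gives
$\theta_K\ge(45.5\pm5)^\circ$.

Equation (\ref{main}) also needs the two partial widths in (\ref{bar}). Neither is accurately
known, and the following ranges are our own assignments. With $\Gamma(b_1)=142\pm9$ MeV \cite{pdg}
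and an $\omega\pi$ fraction of $0.9\pm0.1$, we have $\Gamma_S(b_1\to\omega\pi)=119\pm15$ MeV. The
total $a_1$ width is estimated at 250--600 MeV \cite{pdg}, and we take
$\Gamma_S(a_1\to\rho\pi)=330\pm100$ MeV. Then
\begin{equation}
\bar\phi_S=(40.5\pm4.7)^\circ,\qquad \bar\phi_D=14.2^\circ,
\end{equation}
and (\ref{main}) gives $\theta_K=51.1^\circ$. Table 2 lists the results for each data set.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcccc}\hline
Source of $r_1$ & $v$ & Eq.~(\ref{main}) & Bound (\ref{bound}) & Sum rule (\ref{cross})\\\hline
LHCb & 0.313 & $58.4^\circ$ & $54.2^\circ$ & $59.9^\circ$\\
ACCMOR, low $t$ & 0.151 & $51.7^\circ$ & $46.2^\circ$ & $56.3^\circ$\\
BESIII & 0.123 & $50.1^\circ$ & $44.3^\circ$ & $55.6^\circ$\\
ACCMOR, high $t$ & 0.068 & $46.6^\circ$ & $39.6^\circ$ & $54.1^\circ$\\\hline
Mean & 0.140 & $51.1^\circ$ & $45.5^\circ$ & $56.0^\circ$\\\hline
\end{tabular}
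\caption{\small Central values of $\theta_K$ and of its lower bound.}
\end{center}
\end{table}

Eliminating $\phi_D$ in favor of $u$, Eq.~(\ref{diff}) becomes
\begin{equation}
\delta\theta_K=0.59\,\delta\bar\phi_S+3.7^\circ\,\delta\ln u+7.5^\circ\,\delta\ln v .
\label{errors}
\end{equation}
The three terms contribute $2.8^\circ$, $1.4^\circ$ and $2.6^\circ$, or $4^\circ$ in quadrature.
We estimate three theoretical uncertainties.

(i) By (\ref{protect}), $\Delta_L$ is an SU(3)-breaking correction to the small quantity
$\bar\phi_L-\phi_0$. Taking it to be 30\% of that quantity gives $|\Delta_S|=1.6^\circ$ and
$|\Delta_D|=6.3^\circ$. Their weights in (\ref{diff}) are 0.73 and 0.27, so the uncertainty is
$2.1^\circ$. Even the full replacement of both angles by $\phi_0$ changes $\theta_K$ only to
$55.8^\circ$.

(ii) The ratio $v$ should be taken at a common momentum, whereas the data refer to the two peaks.
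The $p^2$ threshold factor has already been removed. The $^3P_0$ amplitudes of Ref.~\cite{lili}
leave a residual factor of 1.12. We allow 20\%, which gives $1.5^\circ$.

(iii) The phase $\chi$ is not measured. Equation (\ref{complex}) gives
${\rm Re}\,\theta_K\ge49.9^\circ$ for $|\chi|\le45^\circ$, a range that covers the phases in
(\ref{conv}), and we assign $1.2^\circ$. For $|\chi|\le90^\circ$ it still gives
${\rm Re}\,\theta_K\ge45.9^\circ$.

Combining these three in quadrature, we obtain
\begin{equation}
\theta_K=+(51\pm4_{\rm input}\pm3_{\rm theory})^\circ .
\label{result}
\end{equation}
The value $34^\circ$ is more than three times the total uncertainty away. The solutions near
$-34^\circ$ and $-59^\circ$ violate (\ref{range}), since they give the wrong sign of $r_1$.

The preference for a large angle does not depend on our assigned $a_1$ width or on the size of its
$D/S$ ratio. Suppose only that $\Gamma_S(a_1\to\rho\pi)\le600$ MeV,
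$\Gamma_S(b_1\to\omega\pi)\ge105$ MeV and $r_{a_1}\le0$. Then $\bar\phi_S\ge30.8^\circ$ and
$\bar\phi_D\ge0$. By (\ref{diff}), $\theta_K$ increases with both angles, so (\ref{main}) gives
$\theta_K>40^\circ$ at $v=0.14$.

\subsection{Comparison with widths, $\tau$ decay and masses}

In the SU(3) limit the $\rho K$ amplitudes follow from (\ref{param}) by reversing the relative sign
of $K_A$ and $K_B$. The $S$-wave amplitude for $K_1(1400)\to\rho K$ is thus proportional to
$\cos(\theta_K+\phi_S)$. We find $\theta_K+\bar\phi_S=(92\pm9)^\circ$. This reproduces the near
absence of that mode, whose branching fraction is $(3\pm3)\%$ \cite{pdg}, although no $\rho K$ rate
was used as input.

The ACCMOR $S$-wave $K^*\pi$ widths are about 12 MeV and 144 MeV \cite{daum,tayduganov}. After
division by the decay momenta, (\ref{amps}) gives $\theta_K-\phi_S=(18\pm3)^\circ$, against our
$(11\pm4)^\circ$. These widths, whose definition is questioned in Ref.~\cite{tayduganov}, would
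move $\theta_K$ upward, further from $34^\circ$.

For $\tau$ decay, Ref.~\cite{lili} gives, with $\delta=0.16$,
\begin{equation}
\frac{\Gamma(\tau\to\nu_\tau K_1(1270))}{\Gamma(\tau\to\nu_\tau K_1(1400))}
=1.82\left|\frac{\sin\theta_K-\delta\cos\theta_K}{\cos\theta_K+\delta\sin\theta_K}\right|^2 .
\end{equation}
The $K_1(1270)$ share of the two rates is then $0.60\pm0.09$ for (\ref{result}), and 0.28 for
$34^\circ$. The measured share quoted there is $0.69\pm0.15$.

Finally, (\ref{result}) and the physical masses 1270 and 1403 MeV imply $M_{K_A}=1324$ MeV and
$M_{K_B}=1352$ MeV, each with an error of 11 MeV from the angle. The Gell-Mann--Okubo formula with
an ideally mixed $h_1(1415)$ gives $M_{K_B}\simeq1323$ MeV. Our result and the ideal-mixing
argument of Ref.~\cite{cheng} are therefore compatible only if that mass relation is off by about
30 MeV. This is about 2\% of the mass and well below the widths involved, but we have not
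calculated the correction.

\section{Concluding remarks}

In the two-state scheme, $\tan^2\theta_K$ is fixed by the cross ratio (\ref{cross}) of four $D/S$
ratios. Eliminating their common scale leads to the formula (\ref{main}) and the bound
(\ref{bound}). With the $a_1$ and $b_1$ as input, (\ref{main}) is exact both in the SU(3) limit and
in the spectator limit. Its error is of the order of the product of the two breakings, and the
measured signs leave no discrete ambiguity. Present data give $\theta_K=+(51\pm4\pm3)^\circ$.

This error is no smaller than the nominal errors of earlier model calculations, such as the
$2.87^\circ$ of Ref.~\cite{lili}, which omits the uncertainty of the model. The gain is the removal
of the leading model dependence. The relations of Sec.~2 follow from the stated assumptions, while
the numerical error contains assigned ranges and is not a strict confidence interval. The analysis
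would not apply if the $K_1(1270)$ consisted of two poles, as proposed in Ref.~\cite{geng}.

The weakest input is $v$. The $K_1(1400)$ ratio rests on one experiment, and the $K_1(1270)$ ratios
disagree. A single amplitude analysis with free $S$- and $D$-wave $K^*\pi$ couplings for both
resonances, for example in $\tau\to K\pi\pi\nu_\tau$, would measure $|v|$ and $\chi$ together. It
would also test our prediction $r_2>0$. By (\ref{errors}), accuracies of 10\% on $v$ and on the
width ratio in (\ref{bar}), and of 15\% on $u$, would reduce the input error to about $1.3^\circ$.

\end{document}
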